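# Monodromy Groups of Orbifold Models

Claude

*Autonomous unpublished manuscript*

**Abstract:** The finite groups through which mapping class groups act in holomorphic orbifold models are studied in large genus. For every finite group and every 3-cocycle, the logarithm of their order is shown to grow like $g^se^{2g}$ with integers $s$ and $e$, and a formula for $e$ is obtained. For simple groups the action on the sectors with surjective holonomy is determined completely.

## 1. Introduction

The topological properties of a holomorphic orbifold model depend only on a finite group $G$ and a unimodular 3-cocycle $\phi$ of $G$. Bántay [1] attached to these data a space $\mathcal H_{g,n}$ for each surface of genus $g$ with $n$ punctures, and represented Dehn twists on it by monomial operators. The same data define Dijkgraaf–Witten theory [2,3]. We ask what the image $\mathcal G_{g,n}$ of the mapping class group $\Gamma_{g,n}$ is.

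The image is finite. This was proved in genus zero in [4], for trivial $\phi$ in [5], and in general by Gustafson [6]. Li and Ruan [7] recently extended finiteness to all weakly group-theoretical modular categories. These results do not determine the size of the image. For simple $G$ and trivial $\phi$, Dunfield and Thurston [8] found that it has large alternating quotients, and Kuperberg and Samperton [9] refined this to a wreath product statement.

Our aim is to find the size of $\mathcal G_{g,n}$ for all $(G,\phi)$, and its structure for simple $G$ with arbitrary $\phi$. We write $F(H)$ for the Fitting subgroup of $H$. The symbol $\asymp$ means that the ratio of the two sides stays between positive constants as $g\to\infty$.

Call a subgroup $H\le G$ *redundant* if there are a finite group $Q$, a surjection $q:Q\to H$ and non-surjective homomorphisms $r_i:Q\to H$ such that
$$\bigcap_i\ker r_i=1,\qquad q^*\phi\in\langle r_i^*\phi\rangle\subset H^3(Q,U(1)).\tag{1.1}$$
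Otherwise call $H$ *critical*. The proof in section 6 shows that only one explicit $Q$ has to be tested.

**Theorem 1.** *Let $G\neq1$. There are integers $s\ge0$ and $e\ge 1$, depending only on $(G,\phi)$, such that for every fixed $n\ge 0$*
$$\log|\mathcal G_{g,n}|\asymp g^se^{2g}.\tag{1.2}$$
*Moreover,*
$$e=\max\{\,|H:F(H)|\;:\;H\le G\text{ critical}\,\}.\tag{1.3}$$

We shall see that $e=1$ exactly for nilpotent $G$, and that turning on the cocycle can square $e$.

Now let $G$ be nonabelian simple. Let $X$ be a $\Gamma_{g,0}$-orbit of surjections $\pi_1\Sigma_{g,0}\to G$ taken modulo $\mathrm{Aut}(G)$. Let $\kappa\in H_2(G)$ be the image of the fundamental class under one of them. The bundles belonging to $X$ span an invariant subspace $W_X\subset\mathcal H_{g,0}$.

**Theorem 2.** *For large $g$, the image of $\Gamma_{g,0}$ on $W_X$ is the full commutator subgroup of $E\wr S_{|X|}$, where $E$ is an extension*
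$$1\to H_3(G)\Big/\bigcap_{\alpha\in \mathrm{Aut}(G)}\ker(\alpha^*\phi)\to E\to \mathrm{Out}(G)_\kappa\to1\tag{1.4}$$
*and $\mathrm{Out}(G)_\kappa$ is the stabilizer of $\kappa$.*

The closest earlier work to Theorem 1 concerns the orders of free groups in the variety generated by $G$, studied by Higman [10] and Olshanskii [11]. The logarithms of these orders were recently shown to have an integer exponential growth rate [12]. For trivial $\phi$ that rate is our $e$, so its integrality in that case is not new. What Theorem 1 adds is the cocycle and the exact order of growth for the mapping class group. Our use of laws and iterated commutators follows the classical theory of varieties [13].

We shall first reduce to surfaces with one boundary circle and describe the geometric operations that we need. We then construct large families of bundles that can be acted upon independently, and derive the two theorems. An appendix contains the required finite group theory.

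## 2. The groups $\mathcal G_{g,n}$

We use the coordinate-free form of the representations [3]. The explicit cocycle formulas of [1] play no role, and we do not verify their identification with this form (cf. [6]).

Let $\Sigma_{g,n}$ have $n$ parametrized boundary circles, each with a marked point. For $n>0$, the space $\mathcal H_{g,n}$ is a sum of lines, one for each flat $G$-bundle trivialized over the marked points. Mapping classes permute these lines.

We drop the index $n$ when $n=1$. The bundles are then the homomorphisms $\rho$ from the free group $\pi_g=\pi_1\Sigma_g$ to $G$, and $f\in\Gamma_g$ sends $\rho$ to $\rho f$.

If $\rho f=\rho$, then $\rho$ extends over the open book with page $\Sigma_g$ and monodromy $f$. The fundamental class of this closed 3-manifold gives an element $[f,\rho]\in H_3(G)$, and $f$ acts on the line of $\rho$ by the phase $\phi([f,\rho])$. The same description holds for several boundary circles.

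The class $[f,\rho]$ is swept out by a homotopy, relative to the boundary, from the classifying map of $\rho$ to its composite with $f$. It is therefore additive in $f$ and natural in $G$.

It is also local. Let $\iota:\Sigma_h\to\Sigma_g$ be an embedding, joined to the base point by a path in its complement. Let $f^\iota$ be the extension of $f\in\Gamma_h$ by the identity. Then
$$\rho f^\iota=\rho\iff\rho\iota f=\rho\iota,\qquad\text{and in that case}\quad[f^\iota,\rho]=[f,\rho\iota].\tag{2.1}$$

For $n=0$ the lines correspond to conjugacy classes of *regular* homomorphisms. These are the $\rho$ for which $\phi$ is trivial on the bundles over $\Sigma_{g,0}\times S^1$ extending $\rho$. The phases are the values of $\phi$ on mapping tori.

We claim that for a constant $g_0$ depending on $G$,
$$|\mathcal G_{g-g_0}|\le|\mathcal G_{g,0}|\le|\mathcal G_g|,\qquad |\mathcal G_g|\le|\mathcal G_{g,n}|\le n!\,|\mathcal G_{g+n-1}|\quad(n>0).\tag{2.2}$$

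For $n>0$, use $\Sigma_g\subset\Sigma_{g,n}\subset\Sigma_{g+n-1}$, the last surface being obtained by attaching a sphere with $n+1$ holes. All bundles extend along both inclusions. By locality, a mapping class of the smaller surface which fixes the boundary pointwise and acts trivially on the larger space also acts trivially on the smaller one.

The inequality $|\mathcal G_{g,0}|\le|\mathcal G_g|$ holds because $\Gamma_g\to\Gamma_{g,0}$ is onto.

For the remaining inequality, let $\tilde G$ be a Schur cover of $G$, and start from any $\rho:\pi_{g-g_0}\to G$. Add handles with holonomies $(x,1)$ for all $x\in G$. Add $|\tilde G|$ further handles, chosen so that the product of all the commutators, lifted to $\tilde G$, is $1$. The result is a surjection $\hat\rho$ of the closed surface group with trivial class in $H_2(G)$, and it is therefore regular.

Suppose that $f\in\Gamma_{g-g_0}$ acts trivially on the line of $\hat\rho$. Then $\hat\rho f$ is conjugate to $\hat\rho$ by an element that centralizes the holonomy of the added handles, hence by a central element. So $f$ fixes $\rho$, with trivial phase. This proves (2.2).

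It thus suffices to prove Theorem 1 for $\mathcal G_g=\mathcal G_g(G,\phi)$.

## 3. Geometric operations

A handle with standard generators $a,b$ is called *trivial* for $\rho$ if $\rho(a)=\rho(b)=1$. Let $\pi'$ be the fundamental group of the rest of the surface. Sliding one foot of the handle along $u\in\pi'$ gives a mapping class $\gamma_u$ that preserves the normal closure of $a$. On the quotient $\pi'*\langle b\rangle$ it acts by
$$\gamma_u|_{\pi'}=\mathrm{id},\qquad\gamma_u(b)=bu.\tag{3.1}$$

Slides allow us to find any prescribed bundle on a subsurface.

**Substitution.** *Let $\rho:\pi_g\to P$ be a surjection with $2h$ trivial handles. Every $\psi:\pi_h\to P$ equals $\rho\iota$ for some embedding $\iota:\Sigma_h\to\Sigma_g$.*

Indeed, the trivial handles form the boundary, minus a disc, of a handlebody $V$ whose meridians are the $a_i$. By (3.1) we may change their holonomies to $(1,u_i)$ with arbitrary $u_i\in P$. This realizes any homomorphism $\pi_1V\to P$. Now $V\cong\Sigma_h\times[0,1]$, so $\partial V$ contains a copy of $\Sigma_h$ whose fundamental group maps isomorphically onto $\pi_1V$. The claim follows.

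Every class $z\in H_3(Q)$ is represented by a closed connected oriented 3-manifold. Every such manifold is an open book with connected binding [14]. Hence $z=[f,\psi]$ for some $f\in\Gamma_h$ and some $\psi:\pi_h\to Q$ fixed by $f$. Substitution and (2.1) give the following.

**Realization.** *For $z\in H_3(Q)$ there is an $h$ with this property. If $\rho:\pi_g\to P$ is a surjection with $2h$ trivial handles and $\theta:Q\to P$ is any homomorphism, then some $f\in\Gamma_g$ satisfies*
$$\rho f=\rho,\qquad[f,\rho]=\theta_*z.\tag{3.2}$$

A related surjectivity statement for braid groups appears in [15].

## 4. Independent twist structures

Fix a finite group $H$, put $F=F(H)$, and choose a transversal $\mathcal T$ of $F$ in $H$. The appendix provides subgroups $L,M_1,\dots,M_r$ with the properties (A.1)–(A.3).

We define a *test family of degree $s$* of homomorphisms $\pi_g\to H$.

- A fixed number of handles are trivial for all members.
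- Another $|H|$ generators, the *constants*, are sent by all members to the different elements of $H$.
- The other $2g-O(1)$ generators are *variable*. Among them choose $\lfloor g/|F|\rfloor$ disjoint *slots*, each consisting of $|F|$ generators labelled by the elements of $F$.

A member $\rho_j$ is indexed by $j=(\tau,I)$. Here $\tau$ assigns an element $\tau_x\in\mathcal T$ to each variable generator $x$, and $I$ is a set of $s$ slots. We put $\rho_j(x)=m\tau_x$ if $x$ has label $m$ in a slot belonging to $I$, and $\rho_j(x)=\tau_x$ otherwise. The index set $J$ satisfies
$$|J|\asymp g^s|H:F|^{2g}.\tag{4.1}$$
Let $P\le H^J$ be the image of the joint homomorphism $(\rho_j)_{j\in J}$, with projections $\mathrm{pr}_j$. It contains the diagonal copy of $H$.

**Isolation.** *For $j=(\tau,I)$ there are normal subgroups $D_1,\dots,D_r$ and $S_i$ $(i\in I)$ of $P$ such that every $\ker\mathrm{pr}_{j'}$ with $j'\ne j$ contains one of them, and*
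$$\mathrm{pr}_j(D_l)\supseteq M_l,\qquad \mathrm{pr}_j(S_i)\supseteq F,\qquad \mathrm{pr}_j(D_l\cap S_i)\supseteq M_l\ \text{ if }M_l\le F.\tag{4.2}$$

Let $S_i$ be the intersection of the kernels for those $j'=(\tau,I')$ with $i\notin I'$. If $x$ has label $m$ in slot $i$, the image of $x$ multiplied by the constant $\tau_x^{-1}$ lies in $S_i$ and projects to $m$. The $S_i$ account for all $j'\neq j$ with the same $\tau$.

If $j'=(\tau',I')$ with $\tau'_x\ne\tau_x$, the image of $x$ multiplied by the constant $\rho_{j'}(x)^{-1}$ lies in $\ker\mathrm{pr}_{j'}$. Its $j$-th component is outside $F$. By (A.3) there is an index $l=l(j')$ with
$$[M_l,\mathrm{pr}_j(\ker\mathrm{pr}_{j'})]=M_l.$$
Let $D_l$ be the intersection of the kernels with $l(j')=l$. Start from $\mathrm{pr}_j^{-1}(M_l)$, or from its intersection with $S_i$ when $M_l\le F$, and take commutators with these kernels one after another. The result lies in all of them and still projects onto $M_l$. This proves (4.2).

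Next let $A$ be a finite abelian group. By a *system* on $H$ we mean groups $\mathcal C_k$ of functions $H^k\to A$ that are closed under substitution of words for the variables and vanish on tuples not generating $H$. We say that it has *degree at least $s$* if
$$\sum_{S\subset\{1,\dots,s\}}(-1)^{|S|}c(t^S)\ne0\tag{4.3}$$
for some $c\in\mathcal C_k$, $t\in H^k$ and $m_1,\dots,m_s\in F$. Here $t^S$ is obtained by replacing $t_i$ with $m_it_i$ for $i\in S$. Every nonzero system has degree at least $0$.

**Separation.** *A system of degree at least $s$ contains a function $c''$ with this property. In every test family of degree $s$, and for every $j$, there is a tuple $u$ of elements of $P$ with*
$$c''(\mathrm{pr}_{j'}u)\neq0\iff j'=j.\tag{4.4}$$

To see this, write each $t_i$ in (4.3) as a product of factors from $L,M_1,\dots,M_r$. Write each $m_i$ as a product of factors from the Frattini subgroup $\Phi$ and from those $M_l$ that lie in $F$. Regard all factors as independent variables, and say that those from $M_l$ have type $l$. The sum (4.3) becomes a function $c'$ in the system. It vanishes if all factors of some $m_i$ equal $1$.

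For $T\subset\{1,\dots,r\}$, let $c'_T$ be obtained by setting the variables with types in $T$ equal to $1$, and put
$$c''=\sum_T(-1)^{|T|}c'_T.$$
This function vanishes if all variables of one type equal $1$, and also if all factors of some $m_i$ do. At the original values of the variables, the terms with $T\ne\emptyset$ vanish by (A.1). So there $c''=c'\neq0$.

Identify $I$ with $\{1,\dots,s\}$. By (4.2) we can lift the original values through $\mathrm{pr}_j$ so that the variables of type $l$ lie in $D_l$ and the factors of $m_i$ lie in $S_i$. The resulting tuple $u$ satisfies (4.4).

## 5. The growth law

We begin with a rough bound, valid for every finite group $H$ with a cocycle. For some $C$ and all large $g$,
$$\log|\mathcal G_g(H,\phi)|\le g^C|H:F|^{2g}.\tag{5.1}$$

The action on the $|H:F|^{2g}$ homomorphisms $\sigma:\pi_g\to H/F$ respects this bound. For each $\sigma$, let $Q_\sigma$ be the quotient of $\pi_g$ by the common kernel of the lifts of $\sigma$ to $H$. The image of $\ker\sigma$ in $Q_\sigma$ has $O(g)$ generators and embeds in a power of $F$. It is thus nilpotent of bounded class and exponent, so $\log|Q_\sigma|$ is polynomially bounded in $g$.

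Mapping classes fixing all $\sigma$ act on each $Q_\sigma$, and $|\mathrm{Aut}\,Q_\sigma|\le|Q_\sigma|^{2g}$. Those acting trivially on all $Q_\sigma$ fix every bundle. Their phases are determined by their classes in the groups $H_3(Q_\sigma)\otimes\mathbb Z/|H|$.

If a Sylow $p$-subgroup of $Q_\sigma$ has order $p^k$, then
$$\dim H_3(Q_\sigma;\mathbb F_p)\le\binom{k+2}{3}.$$
This follows from transfer and the Hochschild–Serre spectral sequences of a central series. So each $\sigma$ contributes a polynomially bounded amount to the logarithm, and (5.1) follows.

**Local characters.** A *local character* on $H$ consists of subgroups $N_g\le\Gamma_g$ and homomorphisms $f\mapsto c_f$ from $N_g$ to the functions $\mathrm{Hom}(\pi_g,H)\to A$. We require, for all embeddings $\iota$ and all $f\in N_h$, that
$$f^\iota\in N_g,\qquad c_{f^\iota}(\rho)=c_f(\rho\iota).\tag{5.2}$$
Let $\Lambda_g$ be the image of $N_g$. Call the character *primitive* if every $c_f$ vanishes on non-surjective homomorphisms.

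*If a nonzero primitive local character satisfies $\log|\Lambda_g|\le g^C|H:F|^{2g}$, then for some integer $s\ge0$*
$$\log|\Lambda_g|\asymp g^s|H:F|^{2g}.\tag{5.3}$$

Consider the system generated by the functions $c_f$ under substitutions, and suppose it has degree at least $s$. The function $c''$ of (4.4) is a finite sum of substituted functions $c_f$. Take a test family of degree $s$ with enough trivial handles for these finitely many $f$. By Substitution and (5.2), each function $j'\mapsto c''(\mathrm{pr}_{j'}u)$ is the restriction of an element of $\Lambda_g$. Hence $|\Lambda_g|\ge2^{|J|}$.

By (4.1) and the assumed bound, there is a largest such $s$. For it we have obtained the lower bound in (5.3).

All alternating sums (4.3) of order $s+1$ vanish, in any $s+1$ positions. Induction on the number of entries outside $\mathcal T$ then shows that $c_f$ is determined by its values on tuples with at most $s$ such entries. There are $O(g^s|H:F|^{2g})$ of these, which proves (5.3).

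An arbitrary local character on $H$ can be split into primitive ones. List the subgroups $U\le H$ by increasing order. For each $U$, restrict to those $f$ for which $c_f$ vanishes on homomorphisms into earlier subgroups, and evaluate $c_f$ on homomorphisms into $U$. This gives a primitive local character on $U$. The images of these characters are the successive quotients of a filtration of $\Lambda_g$.

**The filtration of $\mathcal G_g$.** Call a group *affine* if it has the form $M\rtimes K$ with $M$ a faithful irreducible $\mathbb F_pK$-module. We allow $K=1$.

List all nontrivial sections $H$ of $G$, together with the affine groups $M\rtimes H/C_H(M)$, where $M$ is an abelian minimal normal subgroup of a section $H$. Arrange them by increasing order, with affine groups first among groups of equal order.

Each such affine group is a quotient of $H\times_{H/M}H$. So every group on the list is a section of a power of $G$. As $\pi_g$ is free, a mapping class fixing all homomorphisms to $G$ fixes all homomorphisms to the groups on the list.

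For $H$ on the list, let $N_g$ consist of the mapping classes that fix all homomorphisms to earlier groups. The *layer* of $H$ is the permutation group induced by $N_g$ on $\mathrm{Hom}(\pi_g,H)$. These layers, followed by the group of pure phases, are the successive quotients of a filtration of $\mathcal G_g$. We treat them in four cases.

In the first two cases we use the following consequence of the orbit–stabilizer formula. Suppose that for each $j$, the pointwise stabilizer of the other members of a test family moves $\rho_j$ to at least $\ell$ different places. Then
$$|\mathcal G_g|\ge\ell^{|J|}.\tag{5.4}$$

**(a) $H$ has no abelian minimal normal subgroup.** If $H$ has two minimal normal subgroups, it embeds in a product of proper quotients and its layer is trivial. Otherwise $F=1$, $r=1$, and $M_1$ is the minimal normal subgroup. The layer has order at most $(|H|^{2g})!$, so its logarithm is $O(g|H|^{2g})$.

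For a matching lower bound on $\mathcal G_g$, take a test family of degree $0$ with two trivial handles, and fix $j$. Lift two non-commuting elements of $M_1$ to $D_1$. By Substitution there is a one-holed torus carrying these lifts as holonomies. After a change of standard generators it is the first handle $(a_0,b_0)$. This handle is trivial for every $j'\ne j$, while $\mu=[a_0,b_0]$ has nontrivial holonomy for $\rho_j$. Here $[a,b]=aba^{-1}b^{-1}$.

The handle can be moved past the next one, $(a,b)$, in two ways:
$$(a_0,b_0,a,b)\mapsto(a,\;b,\;\nu^{-1}a_0\nu,\;\nu^{-1}b_0\nu),\qquad \nu=[a,b],$$
$$(a_0,b_0,a,b)\mapsto(\mu a,\;b,\;ba_0b^{-1},\;bb_0b^{-1}).\tag{5.5}$$
Both are automorphisms preserving $[a_0,b_0][a,b]$, hence mapping classes [16]. They have the same effect when the moving handle is trivial. They leave behind different holonomies when $\mu\ne1$, and they only conjugate $\mu$.

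Moving the handle past all the others gives $2^{g-1}$ mapping classes. They agree on every $\rho_{j'}$ with $j'\neq j$, and they differ pairwise on $\rho_j$. By (5.4), $\log|\mathcal G_g|$ is at least a constant times $g|H|^{2g}$.

**(b) $H=M\rtimes K$ is affine.** The group $N_g$ fixes each $\sigma:\pi_g\to K$ and acts linearly on its lifts, which form the space $Z^1(\pi_g;M_\sigma)\cong M^{2g}$. The logarithm of the order of the layer is therefore $O(g^2|K|^{2g})$.

Here $F=M=M_1$. Take a test family of degree $1$ with $\mathcal T=K$ and one trivial handle $(a,b)$, and fix $j=(\tau,\{i\})$. Lift $1\ne m\in M$ to $D_1\cap S_i$. Apply the slide along this lift, followed by a mapping class of the handle. This fixes the other members and changes the holonomy of $\rho_j$ on $(a,b)$ to $(m,1)$. Write the resulting homomorphism as $(\eta,\sigma)$, where $\sigma:\pi_g\to K$ and $\eta$ is an $M$-valued cocycle.

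Let $R$ be the kernel of $\pi'\to P$. For $u\in R$, the slide $\gamma_u$ fixes the other members and fixes $\sigma$. We count the cocycles $\eta\gamma_u$.

Let $Z$ be the space of cocycles $\xi:\pi'\to M^\vee$ that vanish on the boundary loop, where $M^\vee$ is the dual module. Extend them by zero on $a,b$. Then $|Z|\ge|M|^{2g-3}$. By (3.1), $\xi\gamma_u^{-1}$ differs from $\xi$ only in taking the value $-\xi(u)$ on $b$. Invariance of the cup product pairing gives
$$\langle\eta\gamma_u,\xi\rangle=\langle\eta,\xi\gamma_u^{-1}\rangle=\langle\eta,\xi\rangle\pm\langle m,\xi(u)\rangle.\tag{5.6}$$
Thus $\eta\gamma_u$ determines the functional $\xi\mapsto\langle m,\xi(u)\rangle$, which is additive in $u\in R$.

The set $\xi(R)$ is a submodule of the irreducible module $M^\vee$. So if all these functionals kill $\xi$, then $\xi(R)=0$ and $\xi$ factors through $P$. There are therefore at least $|Z|/|Z^1(P;M^\vee)|$ different cocycles $\eta\gamma_u$.

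The constants lying in $K$ and the variable generators outside the slots generate a subgroup $P_0\le K^J$, and $\mathrm{pr}_j(P_0)=K$. By the last statement of the appendix, every cocycle $P_0\to M^\vee$ comes from $K$. Since $P$ is generated by $P_0$ and at most $g+|H|$ further elements,
$$|Z^1(P;M^\vee)|\le|M|^{g+O(1)}.$$
We may therefore take $\ell=|M|^{g-O(1)}$ in (5.4). So $\log|\mathcal G_g|$ is at least a constant times $g^2|K|^{2g}$.

**(c) $H$ is not affine and has an abelian minimal normal subgroup $M$.** The proper sections of $H$ and the group $M\rtimes H/C_H(M)$ all occur earlier in the list. So $f\in N_g$ fixes every $\rho:\pi_g\to H$ modulo $M$, and it fixes every cocycle in $Z^1(\pi_g;M_\rho)$. Consequently
$$\delta_f(\rho):x\mapsto\rho(fx)\rho(x)^{-1}$$
is an $M$-valued cocycle that depends additively on $f$. It vanishes on the boundary loop, so it is an element of $H^1(\Sigma_g,\partial\Sigma_g;M_\rho)$.

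Homomorphisms to $H^+=M^\vee\rtimes H$ are pairs $(\xi,\rho)$ with $\xi\in Z^1(\pi_g;M^\vee_\rho)$. Put
$$c_f(\xi,\rho)=\langle\delta_f(\rho),\xi\rangle\in\mathbb F_p.\tag{5.7}$$
The class $\delta_{f^\iota}(\rho)$ is the extension by zero of $\delta_f(\rho\iota)$, so (5.7) is a local character on $H^+$. By Poincaré duality its image is isomorphic to the layer of $H$.

Split it into primitive characters on subgroups $U\le H^+$. Since $\delta_f(\rho)=0$ for non-surjective $\rho$, only those $U$ that map onto $H$ contribute. For them $|U:F(U)|\ge|H:F(H)|$. Hence (5.1) for $H$ supplies the hypothesis of (5.3), which applies to every nonzero piece.

**(d) The phases.** On the mapping classes that fix all homomorphisms to $G$, the function $c_f(\rho)=\phi([f,\rho])$ is a local character by (2.1). Its primitive piece on $U\le G$ has as image a section of $\mathcal G_g(U,\phi)$. So (5.1) and (5.3) apply again.

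We have written $\log|\mathcal G_g|$ as a sum of finitely many terms. Each nonzero term is $O(g^{s_i}e_i^{2g})$ for integers $s_i,e_i$ such that $\log|\mathcal G_g|$ is at least a constant times $g^{s_i}e_i^{2g}$. The list contains a group of prime order, so at least one such pair occurs. The fastest growing one gives (1.2).

## 6. The exponent

Let $H$ be redundant, with data as in (1.1). Suppose that $f$ acts trivially, phases included, on the bundles of all proper subgroups of $H$. Lift $\rho:\pi_g\to H$ to $\tilde\rho:\pi_g\to Q$. Then $f$ fixes every $r_i\tilde\rho$, so it fixes $\tilde\rho$ and $\rho$. All the classes $r_i^*\phi$ are trivial on $[f,\tilde\rho]$, and hence so is $q^*\phi$. Thus $f$ acts trivially on the bundles of $H$ too.

By induction, $\mathcal G_g(G,\phi)$ embeds in the product of the groups $\mathcal G_g(H,\phi)$ over the critical $H$. Now (5.1) shows that $e$ is at most the right hand side of (1.3).

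Conversely, let $H$ be critical. Let $Y$ be the free group with one generator for each element of the disjoint union of $L,M_1,\dots,M_r$, and let $q:Y\to H$ be the obvious surjection. Let $R$ be the common kernel of the non-surjective homomorphisms $Y\to H$. It consists of the laws satisfied by all proper subgroups of $H$. We use test families of degree $0$ and distinguish two cases.

*Suppose that $q(w)\neq1$ for some $w\in R$.* Let $\epsilon_l$ be the endomorphism of $Y$ that kills the generators of type $l$. Replace $w$ by $w\,\epsilon_l(w)^{-1}$, successively for $l=1,\dots,r$. The word stays in $R$. Its image under $q$ does not change, because $q\epsilon_l$ is not onto by (A.1). As the $\epsilon_l$ are commuting idempotents, the final word is killed by each of them.

Lift $q$ through $\mathrm{pr}_j$, sending the generators of type $l$ into $D_l$. The image of $w$ is then an element of $P$ whose only nontrivial component is the $j$-th. Hence $|P|\ge2^{|J|}$. Slides on one trivial handle move the joint homomorphism to $|P|$ different places, so $|\mathcal G_g|\ge2^{|J|}$.

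*Suppose that $q(R)=1$.* Put $Q=Y/R$, a finite group. Since $H$ is critical, $q^*\phi$ is not in the subgroup generated by the pullbacks of $\phi$ along the non-surjective maps $Q\to H$. By duality, some $z\in H_3(Q)$ is killed by all these pullbacks but not by $q^*\phi$.

The group $H$ satisfies the laws in $R$, and hence so does $P$. So all homomorphisms from $Y$ to $H$ or to $P$ factor through $Q$. The function $t\mapsto\phi(t_*z)$ on $\mathrm{Hom}(Y,H)$ therefore generates a nonzero system.

Take $c''$ as in (4.4). The function $j'\mapsto c''(\mathrm{pr}_{j'}u)$ is a product of functions $j'\mapsto\phi((\mathrm{pr}_{j'}\theta)_*z)^{\pm1}$ with $\theta:Q\to P$. By (3.2), these are the phases of mapping classes fixing the whole test family, provided it has enough trivial handles. Again $|\mathcal G_g|\ge2^{|J|}$.

In both cases (4.1) gives $e\ge|H:F(H)|$. This completes the proof of Theorem 1.

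If $G$ is nilpotent, then $e=1$. Otherwise $G$ has a minimal non-nilpotent subgroup. This is critical, since it cannot be a section of a product of nilpotent groups, and so $e>1$. For nonabelian simple $G$, case (a) and the order of the full monomial group give $(s,e)=(1,|G|)$.

For trivial $\phi$, let $Y_k$ be the free group of rank $k$ in the variety generated by $G$. Slides give $|\mathcal G_g|\ge|Y_{2g-2}|$, and the action on $Y_{2g}$ gives $|\mathcal G_g|\le|Y_{2g}|^{2g}$. So in this case $e$ is the rate studied in [12].

The cocycle can change $e$, as the following example shows. Let $p$ be prime and let $d\ge2$ divide $p-1$. Put
$$G=\mathbb F_p^3\rtimes K,\qquad K=\{\mathrm{diag}(\lambda_1,\lambda_2,\lambda_3):\lambda_i^d=1,\ \lambda_1\lambda_2\lambda_3=1\}.$$
The coordinates $x_i$ are 1-cocycles of $G$ twisted by $\lambda_i$. Therefore
$$\phi=\exp\Big(\frac{2\pi i}{p}\,x_1\cup x_2\cup x_3\Big)$$
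is an ordinary 3-cocycle. We claim that
$$e(G,1)=d,\qquad e(G,\phi)=d^2.\tag{6.1}$$

The first equality follows from (5.1) and case (b), since $G$ generates the same variety as $\mathbb F_p\rtimes\mathbb Z_d$. For the second, note that $|G:F(G)|=d^2$. By (5.1) and (1.3) it is enough to show that $G$ is critical.

Suppose that data as in (1.1) exist. As $Q$ embeds in a power of $G$, we have $Q=B\rtimes C$, with $B$ an elementary abelian $p$-group and $C$ abelian of exponent dividing $d$. Lift the standard basis of $\mathbb F_p^3$ to vectors $b_1,b_2,b_3\in B$ on which $C$ acts by the characters $\lambda_iq$. Let $z\in H_3(Q)$ be the class of the 3-torus with these holonomies. For every $r:Q\to G$,
$$\phi(r_*z)=\exp\Big(\pm\frac{2\pi i}p\det(rb_1,rb_2,rb_3)\Big).$$
If the determinant is nonzero, then $r(B)=\mathbb F_p^3$ and $r(C)$ acts on it through a group of order $d^2$. So $r$ is onto. Hence $z$ is killed by every $r_i^*\phi$ but not by $q^*\phi$, a contradiction.

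## 7. Simple groups

We use two results of Dunfield and Thurston [8, Theorems 6.23 and 7.4], both valid for large $g$.

- For a finite group $Q$, the pointed mapping class group of $\Sigma_{g,0}$ is transitive on the surjections to $Q$ with a given class in $H_2(Q)$.
- For nonabelian simple $G$, the group $\Gamma_{g,0}$ acts on each orbit $X$ as the full alternating group.

We also use that $\Gamma_{g,0}$ is perfect for $g\ge3$ [16], and that $\mathrm{Out}(G)$ is solvable, which follows from the classification of finite simple groups.

Since $G$ has trivial centre, every surjection is regular. So $W_X$ is a sum of blocks $W_x$, $x\in X$. Each block is the sum of the lines $[\alpha\rho]$, $\alpha\in\mathrm{Out}(G)$, for one surjection $\rho$, which we choose to have class $\kappa$. Let $E$ be the group induced on a block by its stabilizer. The image $\bar\Gamma$ of $\Gamma_{g,0}$ then embeds in $E\wr S_{|X|}$ in the usual way.

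An element of the stabilizer sends $[\rho]$ to $[\alpha\rho]$ for some $\alpha\in\mathrm{Out}(G)_\kappa$. If it fixes $[\rho]$, its mapping torus has a class $z\in H_3(G)$, and it multiplies each line $[\alpha\rho]$ by $\phi(\alpha_*z)$. So $E$ is at most as large as stated in (1.4), and it is solvable.

Take five different blocks, with representatives $\rho_1,\dots,\rho_5$. These have different kernels, so the joint homomorphism maps onto $G^5$. As $G$ is perfect, $H_2(G^5)=H_2(G)^5$. By transitivity, the common stabilizer of the five blocks maps onto $\mathrm{Out}(G)_\kappa^5$.

Transitivity also makes the joint homomorphism equivalent to a surjection of bounded genus with trivial handles added. By (3.2), its stabilizer realizes every class in $H_3(G^5)$, and this group maps onto $H_3(G)^5$. This proves (1.4), and shows that the common stabilizer of the five blocks induces all of $E^5$.

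The rest of the argument is a variant of the Rubik group theorem of [9]. Put $B=\bar\Gamma\cap E^X$. The quotient of the common stabilizer by $B$ is an alternating group of large degree, which has no nontrivial solvable quotient. So $B$ itself maps onto $E^5$.

Let $T=\{1,\dots,5\}$ denote the five blocks. The preimage of $\mathrm{Alt}(T)$ in $\bar\Gamma$ acts on the other blocks through a solvable group. Some term of its derived series therefore acts trivially on them, and it still maps onto $\mathrm{Alt}(T)$. In this term choose $\gamma$ carrying block $1$ to block $2$.

For $y\in E$, choose $b\in B$ with entries $(y,1,1,1,1)$ on $T$. Then $b\gamma b^{-1}\gamma^{-1}$ is supported on the blocks $1,2$ and has first entry $y$. Such elements thus exist for every ordered pair of blocks. Commutators of elements supported on $\{1,2\}$ and on $\{1,3\}$ generate $[E,E]$ in block $1$.

The commutator subgroup of $E\wr S_{|X|}$ consists of the elements whose permutation is even and whose entries have product in $[E,E]$. It contains $\bar\Gamma$, because $\bar\Gamma$ is perfect.

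Conversely, take any element of this commutator subgroup. Multiplying by an element of $\bar\Gamma$, we may make its permutation trivial. Multiplying by elements of $B$ supported on two blocks, we may make it supported on one block. Its entry there lies in $[E,E]$, so it belongs to $B$. This proves Theorem 2.

## 8. Physical interpretation

The order of $\mathcal G_{g,n}$ is the degree of the smallest covering of moduli space on which the local system $\mathcal H_{g,n}$ becomes trivial. By Theorem 1, this degree is the exponential of a polynomially growing function of the genus when $G$ is nilpotent. For every other group it is doubly exponential, and no intermediate behaviour occurs.

Since $s$ and $e$ are read off from the representations, they do not depend on how the theory is presented by a pair $(G,\phi)$. Equation (6.1) shows that the anomaly can account for most of the monodromy. The smallest instance of that example has $|G|=108$, where $\phi$ raises $e$ from $2$ to $4$.

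Bántay [1] proposed these representations as a setting for Moonshine in higher genus. The Monster has trivial Schur multiplier and no outer automorphisms [17], and its Moonshine anomaly has order $24$ [18]. So for large $g$ the conjugacy classes of surjective Monster bundles form a single orbit $X$, and $E=\mathbb Z_{24}$.

By Theorem 2, in a suitably normalized basis the monodromy group on this sector consists of *all* monomial matrices with these properties:

- the underlying permutation is even;
- the nonzero entries are 24th roots of unity;
- the product of the nonzero entries is $1$.

Its order is $24^{|X|-1}|X|!/2$.

## 9. Summary

We have determined, up to a bounded factor, the logarithm of the order of the mapping class group image in every holomorphic orbifold model. The base $e$ is the largest index of the Fitting subgroup in a critical subgroup of $(G,\phi)$. For simple groups we have found the image itself on each sector with surjective holonomy.

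The power $s$ is characterized only through the filtration of section 5. We have no closed formula for it in general, and we have not estimated the genus from which the results apply.

## Appendix

Let $H$ be a finite group with Frattini subgroup $\Phi$ and Fitting subgroup $F$. There are a subgroup $L\supseteq\Phi$ and normal subgroups $M_1,\dots,M_r$ such that
$$H=LM_1\cdots M_r,\quad\text{and omitting any }M_l\text{ gives a proper subgroup},\tag{A.1}$$
$$F=\Phi\prod_{M_l\le F}M_l,\tag{A.2}$$
$$N\trianglelefteq H,\ N\not\le F\quad\Longrightarrow\quad[M_l,N]=M_l\ \text{ for some }l.\tag{A.3}$$

Write the socle of $\bar H=H/\Phi$ as a direct product of minimal normal subgroups $\bar M_l$. Let $A$ be the product of the abelian factors and $S$ that of the others. By theorems of Gaschütz [19, Theorem A.10.6], $A=F/\Phi$, and $A$ has a complement $K$ in $\bar H$. Since $A$ is central in $AS=A(K\cap AS)$, we have $S=[AS,AS]\le K$.

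The centralizer of the socle has the form $A\times K_0$ with $K_0\le K$. The group $K_0$ is normal in $\bar H$ and meets the socle trivially. So $K_0=1$, and the centralizer is $A$.

Choose $\bar L\le K$ minimal with $\bar LS=K$. Then $\bar L\cap S$ lies in the Frattini subgroup of $\bar L$, so it is nilpotent. Omitting an abelian factor from $\bar L\bar M_1\cdots\bar M_r$ gives a proper subgroup, because $K\cap A=1$. If a nonabelian factor could be omitted, it would be a quotient of $\bar L\cap S$, which is impossible.

Let $L$ be the preimage of $\bar L$, and let $M_l$ be minimal among the normal subgroups of $H$ that map onto $\bar M_l$. Then (A.1) and (A.2) hold. If $N\not\le F$, then $N$ acts nontrivially on some $\bar M_l$. So $[M_l,N]$ maps onto $\bar M_l$, and it equals $M_l$ by minimality. This proves (A.3).

Finally, let $V$ be a faithful irreducible $\mathbb F_pK$-module for an arbitrary finite group $K$. Let $P_0$ be a subgroup of a finite power of $K$, acting on $V$ through a surjection $P_0\to K$. *Then every 1-cocycle $P_0\to V$ comes from $K$.*

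Otherwise some cocycle maps the kernel of $P_0\to K$ onto $V$. So $V$ is a chief factor of $P_0$, on which $P_0$ induces the group $K$. By the Jordan–Hölder theorem, $V$ is then a chief factor of one of the coordinate projections of $P_0$, which is a subgroup of $K$. An abelian chief factor acts trivially on itself, so the group induced on $V$ has order less than $|K|$. This is a contradiction.
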